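\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\wdt}{width}
\DeclareMathOperator{\diam}{diam}
\numberwithin{equation}{section}

\title{A Greedy Approach to Lattice Reduced and Complete Bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Codenotti and Freyer proved that a lattice reduced (complete) convex body in $\RR^d$ is a polytope with at most $2^{d+1}-2$ vertices (facets), that it has $\Omega(\log d)$ independent width (diameter) directions, and that these bounds are optimal. We give a short proof. A single greedy selection of lattice vectors produces, for an arbitrary convex body, an inscribed polytope of the same lattice width and a circumscribed polytope of the same lattice diameter, and all the bounds can be read off from these. Optimality follows from one explicit family of examples, which also gives the exact minimum number of independent directions in every dimension.
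\end{abstract}

\maketitle

\noindent{\bf Mathematics Subject Classification (2020):} 52C07, 52B11, 11H06.\\
\noindent{\bf Keywords:} \textit{Lattice width, lattice diameter, reduced bodies, complete bodies, parity argument}.

\section{Introduction}

Let $C\subset\RR^d$ be a \emph{convex body}, that is, a compact convex set with interior points. Let $\Lambda\subset\RR^d$ be a lattice, always of full rank, and let $\Lambda^\star$ be its dual. The \emph{lattice width} and the \emph{lattice diameter} of $C$ are
\begin{align*}
\wdt_\Lambda(C)&=\min_{y\in\Lambda^\star\setminus\{0\}}\wdt(C;y),\qquad\text{where }\wdt(C;y)=\max_{a,b\in C}y\cdot(a-b),\\
\diam_\Lambda(C)&=\max_{v\in\Lambda\setminus\{0\}}\max\{\lambda\colon \lambda v=a-b\text{ for some }a,b\in C\}.
\end{align*}
The optimal vectors $y$ and $v$ are the \emph{width directions} and the \emph{diameter directions} of $C$.

The flatness problem asks how large the lattice width can be if $C$ is \emph{hollow}, meaning that $\inter C\cap\Lambda=\emptyset$. Since shrinking a body keeps it hollow, one is led to the bodies that cannot be shrunk without losing width. Codenotti and Freyer \cite{CF} introduced them together with their counterparts for the diameter.

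\begin{definition}
A convex body is \emph{(lattice) reduced} if all convex bodies properly contained in it have smaller lattice width. It is \emph{(lattice) complete} if all convex bodies properly containing it have larger lattice diameter.
\end{definition}

A planar version for lattice polygons had been classified by Cools and Lemmens \cite{CL}. The subject of this note is the two main theorems of \cite{CF}, numbered 1.4 and 1.5 there. The first of them has since been applied to flatness problems in \cite{ACFH}.

\begin{theorem}[Codenotti and Freyer]\label{thm:polytopes}
The following holds for every lattice $\Lambda\subset\RR^d$.
\begin{enumerate}
\item Every reduced convex body is a polytope with at most $2^{d+1}-2$ vertices.
\item Every complete convex body is a polytope with at most $2^{d+1}-2$ facets.
\end{enumerate}
Both bounds are attained.
\end{theorem}

The second theorem says that the width (diameter) directions of such a body span a space of dimension at least $c\log d$, for an absolute constant $c>0$, and that this order is optimal. We obtain it in the following exact form.

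\begin{theorem}\label{thm:dimension}
The following holds for every lattice $\Lambda\subset\RR^d$.
\begin{enumerate}
\item The least dimension of the span of the width directions of a reduced convex body is $\lceil\log_2(d+3)\rceil-1$.
\item The least dimension of the span of the diameter directions of a complete convex body is $\lceil\log_2(d+1)\rceil$.
\end{enumerate}
\end{theorem}

The proof in \cite{CF}, which is the only earlier one we know, studies a reduced or complete body by perturbing it. It uses the stability of the optimal directions in the Hausdorff metric to characterize reduced bodies through their exposed points and, by a separate argument, complete bodies through their facets. This information is carried over to the faces of $C-C$ or its polar, where a parity argument applies. Optimality is derived from facts on Voronoi cells, a duality theorem and an iterated lifting.

Our proof of Theorems \ref{thm:polytopes} and \ref{thm:dimension} needs none of these steps except for the parity argument. We take an \emph{arbitrary} convex body $C$ and write down a polytope $P\subseteq C$ with few vertices and the same width, and a polytope $Q\supseteq C$ with few facets and the same diameter. Both come from the same lemma. Reducedness and completeness enter only at the very end, where they say that $P=C$ or $Q=C$. In \cite{CF} the order is the reverse: the existence of such polytopes is a consequence of Theorem~\ref{thm:polytopes} and an argument with Zorn's lemma \cite[Theorem 3.20]{CF}.

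Several of the ingredients have a history. Counting classes modulo $2$ to obtain the number $2(2^d-1)$ is due to Minkowski, see \cite[Section 4]{DMN}. Our Lemma \ref{lemma:greedy} is a symmetric relative of Doignon's theorem \cite{Doignon}. The idea of cutting off all lattice points by tangent hyperplanes of a convex function at a few of them comes from the optimality certificates for convex integer minimization of Baes, Oertel and Weismantel \cite{BOW} and Basu et al.\ \cite{BCCWW}. Minkowski's theorem is used to exclude degenerate polytopes as in \cite{DMN,CF}. Finally, our examples are built on the permutohedron and on the lifting idea of \cite{CF}, in coordinates that allow a direct verification. What we add is the direct construction of $P$ and $Q$, and the exact values in Theorem \ref{thm:dimension}.

Section \ref{sec:prelim} fixes notation, and Section \ref{sec:general} contains the proofs of both theorems. The independent Section \ref{sec:simplices} gives a self-contained proof of the result of \cite{CF} on hollow simplices.

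\section{Preliminaries}\label{sec:prelim}

We write $|x|$ for the Euclidean length of $x$. A \emph{slab} is the closed region between two parallel hyperplanes. Width and diameter are monotone under inclusion, invariant under translations of $C$ and homogeneous of degree one. They do not change if the same linear isomorphism is applied to $C$ and $\Lambda$.

Both are governed by a norm. The function $\wdt(C;\cdot)$ is a norm, whose shortest non-zero vectors in $\Lambda^\star$ are the width directions. If $\|\cdot\|$ is the norm with unit ball $C-C$, then the definition of the diameter reads
\begin{equation}\label{eq:diam}
\diam_\Lambda(C)=\max_{v\in\Lambda\setminus\{0\}}1/\|v\|,
\end{equation}
so the diameter directions are the shortest non-zero vectors of $\Lambda$ in this norm. Shortest vectors are primitive, so our definition of the diameter agrees with the one by lattice lengths of segments in \cite{CF}.

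Apart from elementary convexity we only use Minkowski's first theorem \cite{Minkowski}: an origin-symmetric convex set in $\RR^d$ of volume greater than $2^d\det\Gamma$ contains a non-zero point of the lattice $\Gamma$.

\section{General convex bodies}\label{sec:general}

\subsection{A Greedy Selection}

\begin{lemma}\label{lemma:greedy}
Let $\|\cdot\|$ be a norm on $\RR^d$ and let $\Gamma\subset\RR^d$ be a lattice. For each $z\in\Gamma\setminus\{0\}$ let $u_z\in\RR^d$ satisfy
\begin{equation}\label{eq:u}
u_z\cdot z=1\qquad\text{and}\qquad |u_z\cdot x|\leq\|x\|/\|z\|\quad\text{for all }x\in\RR^d.
\end{equation}
Then there is a set $Z\subset\Gamma\setminus\{0\}$ with the following properties.
\begin{enumerate}
\item[(a)] For every $x\in\Gamma\setminus\{0\}$ there is a $z\in Z$ with $|u_z\cdot x|\geq1$.
\item[(b)] A linear subspace of dimension $k$ contains at most $2^k-1$ elements of $Z$.
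\item[(c)] The vectors $u_z$, $z\in Z$, span $\RR^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
List $\Gamma\setminus\{0\}$ by increasing norm $\|\cdot\|$, breaking ties by increasing Euclidean length and remaining ties arbitrarily. Write $\prec$ for this order, and say that $z$ \emph{covers} $x$ if $|u_z\cdot x|\geq 1$. Go through the list and put a vector into $Z$ unless it is covered by an earlier element of $Z$. Every vector covers itself, so every $x$ is covered by some $w\in Z$ with $w\preceq x$. This gives (a). Moreover, for $w,z\in Z$ the selection rule and \eqref{eq:u} give, respectively,
\begin{equation}\label{eq:inside}
|u_w\cdot z|<1\ \text{ if }w\prec z,\qquad\qquad |u_w\cdot z|\leq1\ \text{ if }z\preceq w.
\end{equation}

We claim that the elements of $Z\cup\{0\}$ are pairwise incongruent modulo $2\Gamma$. Otherwise there are $y,z\in Z\cup\{0\}$ with $y\prec z$ and $x=\frac12(y+z)\in\Gamma$, where we regard $0$ as preceding all other vectors. We have $x\neq0$, because a non-zero $y$ covers $-y$ but not $z$. We also have $x\prec z$. Indeed, $\|x\|\leq\|z\|$, and equality forces $\|y\|=\|z\|$, hence $|y|\leq|z|$ and $|x|<|z|$. So $x$ is covered by some $w\in Z$ with $w\prec z$, and \eqref{eq:inside} yields the contradiction
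\[
1\leq|u_w\cdot x|\leq\tfrac12|u_w\cdot y|+\tfrac12|u_w\cdot z|<1.
\]
The claim implies (b), since the points of $\Gamma$ in a $k$-dimensional subspace form a free abelian group of rank at most $k$ and thus fall into at most $2^k$ classes.

In particular, $Z$ is finite. The symmetric convex set $\{x\in\RR^d\colon|u_z\cdot x|<1\text{ for all }z\in Z\}$ is therefore open, and by (a) it contains no non-zero lattice point. By Minkowski's theorem its volume is finite, so it contains no line. This is (c).
\end{proof}

\subsection{Reduced Bodies}

\begin{theorem}\label{thm:inner}
Let $C\subset\RR^d$ be a convex body whose width directions span a space of dimension $k$. There is a $d$-polytope $P\subseteq C$ with $\wdt_\Lambda(P)=\wdt_\Lambda(C)$ that has at most $2^{d+1}-2$ vertices, at most $2^{k+1}-2$ of which lie in $\bd C$.
\end{theorem}

\begin{proof}
Assume that $0\in\inter C$ and $\wdt_\Lambda(C)=1$. Let $\Gamma=\Lambda^\star$ and $\|\cdot\|=\wdt(C;\cdot)$. For $z\in\Gamma\setminus\{0\}$ choose $a_z,b_z\in C$ with $z\cdot(a_z-b_z)=\|z\|$. Then $u_z=(a_z-b_z)/\|z\|$ satisfies \eqref{eq:u}. Take $Z$ from Lemma \ref{lemma:greedy} and put
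\[
P=\conv\bigl\{a_z/\|z\|,\ b_z/\|z\|\colon z\in Z\bigr\}.
\]
Since $\|z\|\geq1$, we have $P\subseteq C$. Since $u_z\in P-P$ for all $z\in Z$, the polytope $P$ is $d$-dimensional by (c) and has lattice width at least $1$ by (a). The two points belonging to $z$ lie in $\inter C$ unless $\|z\|=1$, that is, unless $z$ is a width direction. Both counts now follow from (b).
\end{proof}

\subsection{Complete Bodies}

\begin{theorem}\label{thm:outer}
Let $C\subset\RR^d$ be a convex body whose diameter directions span a space of dimension $k$. There is a polytope $Q\supseteq C$ with $\diam_\Lambda(Q)=\diam_\Lambda(C)$ that is an intersection of at most $2^d-1$ slabs, at most $2^k-1$ of which have a boundary point in $C$.
\end{theorem}

\begin{proof}
Assume that $0\in\inter C$ and $\diam_\Lambda(C)=1$. Let $\Gamma=\Lambda$ and let $\|\cdot\|$ have unit ball $C-C$. For $z\in\Gamma\setminus\{0\}$, a hyperplane supporting $\|z\|(C-C)$ at $z$ gives a vector $u_z$ satisfying \eqref{eq:u}. The values of $x\mapsto u_z\cdot x$ on $\|z\|C$ then form an interval $[\alpha_z,\alpha_z+1]$. Take $Z$ from Lemma \ref{lemma:greedy} and put
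\[
Q=\bigl\{x\in\RR^d\colon\alpha_z\leq u_z\cdot x\leq\alpha_z+1\text{ for all }z\in Z\bigr\}.
\]
Since $\|z\|\geq1$ by \eqref{eq:diam}, we have $Q\supseteq C$, and $Q$ is bounded by (c). If $\lambda v\in Q-Q$ with $v\in\Lambda\setminus\{0\}$, then $|u_z\cdot\lambda v|\leq 1$ for all $z\in Z$, so $\lambda\leq1$ by (a). Thus $\diam_\Lambda(Q)=1$. The slab belonging to $z$ contains $\|z\|C$, so it contains $C$ in its interior unless $\|z\|=1$, that is, unless $z$ is a diameter direction. Both counts now follow from (b).
\end{proof}

\subsection{Examples}

One family of polytopes settles all questions of optimality.

\begin{proposition}\label{prop:examples}
Let $\Lambda\subset\RR^d$ be a lattice, let $1\leq k\leq d$ and put $n=2^{k+1}-2$.
\begin{enumerate}
\item If $d\leq n-1$, there is a reduced polytope with $n$ vertices whose width directions span a space of dimension $k$.
\item If $d\leq n/2$, there is a complete polytope with $n$ facets whose diameter directions span a space of dimension $k$.
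\end{enumerate}
\end{proposition}

\begin{proof}
All lattices are linearly equivalent, so we are free to choose $\Lambda$. Let $I$ and $J$ range over the $n$ non-empty proper subsets of $\{0,\dots,k\}$. For $x\in\RR^k$ set $x_0=0$, and define $m_I\in\RR^k$ by
\[
m_I\cdot x=\frac1{|I|}\sum_{i\in I}x_i-\frac1{|I^c|}\sum_{i\in I^c}x_i.
\]
Note that $m_{I^c}=-m_I$. If $x\neq0$ and $I$ is the set of indices at which $x_i$ is largest, then $m_I\cdot x>0$, and $m_I\cdot x\geq1$ if $x\in\ZZ^k$. In particular, the $m_I$ span $\RR^k$. Let $z_J\in\ZZ^k$ have the coordinates $\mathbf 1_J(i)-\mathbf 1_J(0)$. Then
\begin{equation}\label{eq:unique}
m_I\cdot z_J=\frac{|I\cap J|}{|I|}-\frac{|J\setminus I|}{|I^c|}\leq1,\quad\text{with equality if and only if }I=J.
\end{equation}

Append $d-k$ coordinates to each $m_I$ to obtain points $p_I$ that affinely span $\RR^d$. This is possible for $d\leq n-1$: the matrix with the $n$ rows $(1,m_I)$ has rank $k+1$, and we add columns to reach rank $d+1$. For $d\leq n/2$ we can also arrange $p_{I^c}=-p_I$, by extending the matrix with the $n/2$ rows $m_I$, $0\notin I$, from rank $k$ to rank $d$.

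Let $P$ be the convex hull of the $p_I$, let $y_J=(z_J,0)\in\RR^d$ and let $\Gamma=\ZZ^k\times R\,\ZZ^{d-k}$. Since $\wdt(P;\cdot)$ is a norm, we can take $R$ so large that it exceeds $2$ on all vectors of $\Gamma$ outside $\ZZ^k\times\{0\}$. For $x\in\ZZ^k\setminus\{0\}$ we have $\wdt(P;(x,0))=2\max_I m_I\cdot x\geq2$, with equality for $x=z_J$. So the shortest non-zero vectors of $\Gamma$ have norm $2$ and include the $y_J$. They span $\RR^k\times\{0\}$, because $z_{\{1\}},\dots,z_{\{k\}}$ is the standard basis.

For (1) take $\Lambda=\Gamma^\star$. By \eqref{eq:unique}, the width direction $y_J$ is maximized on $P$ only at $p_J$. Hence $P$ has $n$ vertices, and a convex body in $P$ that misses one of them has smaller width. So $P$ is reduced.

For (2) take $\Lambda=\Gamma$ and the symmetric polytope $Q=\{x\colon p_I\cdot x\leq1\text{ for all }I\}$. The norm with unit ball $Q-Q=2Q$ is $\frac14\wdt(P;\cdot)$. So $\diam_\Lambda(Q)=2$, and the diameter directions are the shortest vectors found above. By \eqref{eq:unique}, the point $y_J\in Q$ satisfies only the inequality indexed by $J$ with equality. Hence $Q$ has $n$ facets. A convex body $K\supsetneq Q$ contains a point $q$ with $p_J\cdot q>1$ for some $J$. For small $\varepsilon>0$ the point $y_J+\varepsilon(y_J-q)$ lies in $\inter Q$, and $y_J$ lies strictly between it and $q$. Thus $y_J\in\inter K$, and the segment $[-y_J,y_J]$ can be prolonged in $K$. So $\diam_\Lambda(K)>2$, and $Q$ is complete.
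\end{proof}

\subsection{Proofs of Theorems \ref{thm:polytopes} and \ref{thm:dimension}}

\begin{proof}[Proof of both theorems]
If $C$ is reduced, then $P=C$ in Theorem \ref{thm:inner}. All vertices of $P$ then lie in $\bd C$, so $C$ is a polytope with at most $2^{k+1}-2$ vertices. As there are at least $d+1$ of them, $d\leq2^{k+1}-3$.

If $C$ is complete, then $Q=C$ in Theorem \ref{thm:outer}. Every facet then lies in the boundary of one of at most $2^k-1$ slabs, so $C$ is a polytope with at most $2^{k+1}-2$ facets. As the facet normals span $\RR^d$, we get $d\leq2^k-1$.

Since $k\leq d$, this proves the upper bounds in Theorem \ref{thm:polytopes}, and solving for $k$ gives the lower bounds in Theorem \ref{thm:dimension}. Proposition \ref{prop:examples} shows that the former are attained (take $k=d$) and that the latter are attained (take the least admissible $k$).
\end{proof}

\section{Hollow simplices}\label{sec:simplices}

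For completeness we also prove \cite[Theorem 1.2]{CF}, which links reduced bodies to the flatness problem. The deformation, pushing in a vertex and then dilating, is the one of Codenotti and Freyer. We only replace their characterization of reduced bodies and their continuity lemma by a direct estimate.

\begin{theorem}[Codenotti and Freyer]
A hollow $d$-simplex that locally maximizes the lattice width among hollow $d$-simplices, in the Hausdorff metric, is reduced.
\end{theorem}

\begin{proof}
Let $S$ be a hollow $d$-simplex of width $w$, and let $C\subsetneq S$ be a convex body of the same width. Some vertex $v$ of $S$ is not in $C$; let $F$ be the opposite facet. If $y$ is a width direction of $S$, then $C$ meets both faces of $S$ on which $y$ is extremal. Neither of them can be $\{v\}$, so both meet $F$, and $\wdt(F;y)=w$. By discreteness there is a $w'>w$ with $\wdt(S;y)\geq w'$ for all other $y\in\Lambda^\star\setminus\{0\}$.

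Fix $c\in\inter S$ and $s\in[w/w',1)$, and let $T=\conv(F\cup\{c+s(v-c)\})$. Rescaling one vector in a positive linear dependence leaves it positive, so $c\in T$. Hence the simplex $T$ contains $c+s(S-c)$ as well as $F$, and $\wdt_\Lambda(T)\geq w$. Since $T\setminus F\subset\inter S$, all lattice points of $T$ lie in $F$. Dilate $T$ by $1+\varepsilon$ about a point of $F$. For small $\varepsilon>0$ no new lattice points appear, and the old ones stay in the supporting hyperplane $\aff F$. We obtain hollow simplices of width greater than $w$, which tend to $S$ as $s\to1$ and $\varepsilon\to0$. So $S$ is not a local maximum.
\end{proof}

\begin{thebibliography}{9}

\bibitem{ACFH}
G.~Averkov, G.~Codenotti, A.~Freyer and K.~Huang, \emph{Exact flatness constant for one-point convex bodies and the discrete isominwidth problem: the planar case}, arXiv:2604.27260 (2026).

\bibitem{BOW}
M.~Baes, T.~Oertel and R.~Weismantel, \emph{Duality for mixed-integer convex minimization}, arXiv:1412.2515 (2014).

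\bibitem{BCCWW}
A.~Basu, M.~Conforti, G.~Cornu\'ejols, R.~Weismantel and S.~Weltge, \emph{Optimality certificates for convex minimization and Helly numbers}, arXiv:1610.08648 (2016).

\bibitem{CF}
G.~Codenotti and A.~Freyer, \emph{Lattice reduced and complete convex bodies}, arXiv:2307.09429 (2023).

\bibitem{CL}
F.~Cools and A.~Lemmens, \emph{Minimal polygons with fixed lattice width}, arXiv:1702.01131 (2017).

\bibitem{Doignon}
J.-P.~Doignon, \emph{Convexity in cristallographical lattices}, J.\ Geom.\ \textbf{3} (1973), 71--85.

\bibitem{DMN}
J.~Draisma, T.~B.~McAllister and B.~Nill, \emph{Lattice-width directions and Minkowski's $3^d$-theorem}, SIAM J.\ Discrete Math.\ \textbf{26} (2012), 1104--1107. Section numbers refer to arXiv:0901.1375.

\bibitem{Minkowski}
H.~Minkowski, \emph{Geometrie der Zahlen}, Teubner, Leipzig, 1910.

\end{thebibliography}

\end{document}
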